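\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bh}{\mathbf h}
\newcommand{\by}{\mathbf y}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of positivity for QCA from orbifolds]{A short proof of positivity for quantum cluster algebras from orbifolds}
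\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal A_v$ be a quantum cluster algebra, with any coefficients and any quantization, attached to a possibly punctured orbifold whose orbifold points have weight $1/2$. M.~Huang found combinatorial formulas for the expansion of every quantum cluster variable of $\mathcal A_v$ in every seed, and deduced positivity. We give a short proof of the formulas and of positivity. Up to a frozen monomial, each quantum cluster variable is the pairing of two isotropic vectors in a plane over the ambient skew field. The formulas follow by repeated change of basis in this plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky, is generated by cluster variables, which are produced from an initial seed by mutations. Each of them is a Laurent polynomial in the variables of any seed \cite{FZ1}, with non-negative coefficients \cite{LS,GHKK}. Berenstein and Zelevinsky \cite{BZ} deformed the construction by letting the variables of a seed commute up to powers of a parameter $v$. The Laurent property survives, and the positivity conjecture says that the coefficients lie in $\mathbb N[v^{\pm1}]$.

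For skew-symmetric exchange matrices the conjecture is a theorem of Davison \cite{D}, preceded in the acyclic case by Kimura and Qin \cite{KQ}. Less is known for skew-symmetrizable matrices; rank three is treated in a recent preprint of Tang \cite{T}. A large class of such matrices comes from the triangulated orbifolds of Felikson, Shapiro and Tumarkin \cite{FeST}, which generalize the surfaces of \cite{FST,FT}.

In the commutative setting, cluster variables from surfaces and orbifolds are sums over paths, perfect matchings or order ideals; see \cite{S,MS,MSW,PRS,BKKKY}. Huang found the powers of $v$ that quantize such sums, first without punctures \cite{H1,H2}, and then in \cite{H3} for all orbifolds without orbifold points of weight $2$. Positivity for these algebras follows. The proof in \cite{H3} compares the sums for two triangulations related by a flip. It matches their terms in groups, and follows the lattice structure, the coefficients and the powers of $v$ through this matching, for plain, singly notched and doubly notched arcs.

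We prove the same formulas (Theorem \ref{thm:main}) and positivity (Theorem \ref{thm:pos}) in the same generality, without comparing two sums. Let $\F$ be the ambient skew field. To each marked point $a$ of the universal cover we attach a vector $u_a\in\F^2$ which is isotropic for a skew-Hermitian form. We arrange that the pairings along the edges of one triangulation are its quantum cluster variables, up to frozen monomials. A computation in one quadrilateral shows that the \emph{same} vectors work after a flip. A notch at $q$ replaces $u_q$ by a second vector $u_q^{\bowtie}$. Thus every quantum cluster variable is essentially a pairing. We expand this pairing in the bases of $\F^2$ given by the edges that the arc crosses. The result is a sum of ordered products of monomials, and Huang's valuation is the power of $v$ in such a product.

Several ingredients are known. The noncommutative Ptolemy relation, the noncommutative angles and the resulting sum over paths are due to Berenstein and Retakh \cite{BR}. Their realization by symplectic pairings comes from \cite{AGRW,ABRRW}. Ordering quantum factors along a curve is a method of quantum Teichm\"uller theory \cite{CP,CM}. The closest work is that of Berenstein, Huang and Retakh \cite{BHR}. They notch a noncommutative arc by multiplying it by a total angle, and they recover the quantum formulas by specialization when there are no punctures. In the commutative theory, coefficients are treated by rescaling lambda lengths in \cite{FT}, and $u_q^{\bowtie}$ is modelled on the second eigenline of the monodromy around a puncture \cite{FG,FT}. What we add is that on the universal cover, where the rescalings need not be periodic, every quantum seed is realized by isotropic vectors, whatever its punctures, coefficients and quantization, and that this realization is stable under flips and changes of tags.

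From the literature we use only the basic facts about mutations and triangulations listed in Section \ref{sec:pre}. No expansion formula or positivity theorem, commutative or quantum, is assumed. Section \ref{sec:index} defines the index sets and the valuation maps, and Section \ref{sec:main} states the results. The vectors are constructed in Section \ref{sec:iso} and carried through flips and changes of tags in Section \ref{sec:flip}. Section \ref{sec:proof} completes the proof.

\section{Preliminaries and notation}\label{sec:pre}

\subsection{Quantum cluster algebras}
We follow \cite{BZ}. Let $n\le m$, and let $\be_1,\dots,\be_m$ be the standard basis of $\Z^m$. A quantum seed has an $m\times n$ integer matrix $(b_{ij})$ with columns $\bb_1,\dots,\bb_n$, and a skew-symmetric integer form $\Lambda$ on $\Z^m$ such that $\Lambda(\bb_k,\be_i)=d(k)\delta_{ki}$ with $d(k)>0$. The upper $n\times n$ block $B$ is the exchange matrix, and $d(i)b_{ij}=-d(j)b_{ji}$. The quantum torus of the seed has a $\Z[v^{\pm1}]$-basis $X^{\ba}$, $\ba\in\Z^m$, with $X^{\ba}X^{\ba'}=v^{\Lambda(\ba,\ba')}X^{\ba+\ba'}$. Mutation at $k\le n$ replaces $X^{\be_k}$ by
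\begin{equation}\label{eq:mut}
X'_k=X^{-\be_k+[\bb_k]_+}+X^{-\be_k+[-\bb_k]_+},
\end{equation}
where $[\,\cdot\,]_+$ is the coordinatewise maximum with $0$. The tori of all the seeds have a common skew field of fractions $\F$. It has an anti-involution $z\mapsto\bar z$ which inverts $v$ and fixes every $X^{\ba}$ of every seed \cite[Section 6]{BZ}.

A \emph{monomial} of a seed is an element $z=v^kX^{\ba}$. We put $\deg z=\ba$ and $\nu(z)=k$, so that $\bar z=z$ if and only if $\nu(z)=0$. The monomials form a group, on which $\deg$ is additive. For monomials $L,R,z,z'$ with $\nu(z)=\nu(z')$, the multiplication rule gives
\begin{equation}\label{eq:nu}
\nu(Lz'R)-\nu(LzR)=\Lambda(\deg z'-\deg z,\ \deg R-\deg L).
\end{equation}
We write $\ba\equiv\ba'$ if the first $n$ coordinates agree. A monomial of degree $\equiv0$ is called \emph{frozen}. The frozen monomials are the same for all seeds.

Lower-case $x$ denotes the specialization of $X$ at $v=1$. By \cite[Proposition 3.9]{FZ4}, mutation at $k$ transforms the elements $\hat y_j=x^{\bb_j}$ by
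\begin{equation}\label{eq:yhat}
\hat y'_k=\hat y_k^{-1},\qquad
\hat y'_j=\hat y_j\,(1+\hat y_k)^{[-b_{kj}]_+}(1+\hat y_k^{-1})^{-[b_{kj}]_+}\quad(j\ne k).
\end{equation}

\subsection{Quantum cluster algebras from orbifolds}
Let $\Sigma=(S,M,U)$ be a connected oriented orbifold with marked points $M$ and orbifold points $U$, as in \cite{FeST}. As in \cite{H3}, all orbifold points have weight $1/2$. An arc ending at an orbifold point is called \emph{pending}. We leave out the usual degenerate cases: spheres with $|M|+|U|\le3$, monogons with at most one puncture or orbifold point, and digons and triangles with none. We also leave out the once-punctured digon. In these cases $B=0$ whenever $B$ is defined, so each cluster variable is initial or is given by \eqref{eq:mut}.

A self-folded triangle of an ideal triangulation $T$ consists of a \emph{loop} $\ell$, which encloses a puncture, and a \emph{radius} $r$. For a set $N$ of punctures, define a tagged triangulation $T^N$ as follows. Replace each such loop by its radius, notched at the enclosed puncture, and then change all tags at the punctures in $N$. The arcs of $T^N$ are thereby indexed by the arcs of $T$. Adding an enclosed puncture to $N$ gives the same tagged triangulation, with the indices $r$ and $\ell$ exchanged.

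Let $\mathcal A_v$ be a quantum cluster algebra from $\Sigma$. This means that one of its exchange matrices is the signed adjacency matrix of a triangulation, recalled in \eqref{eq:B} below. The frozen rows and the compatible form $\Lambda$ are arbitrary. We use the following standard facts \cite{FST,FT,FeST}. They apply to $\mathcal A_v$ because quantization does not change the exchange graph \cite[Theorem 6.1]{BZ}.
\begin{enumerate}
\item[(O1)] The non-frozen cluster variables $X_\gamma$ correspond to the tagged arcs $\gamma$, and the seeds to the tagged triangulations $T^N$. If $\Sigma$ is closed with one puncture, only plain tags are used. The exchange matrix of $T^N$ is the signed adjacency matrix of $T$. If $\alpha\in T$ is not a radius and $T'$ is the flip of $T$ at $\alpha$, then the seed of $T'^N$ is the mutation at $\alpha$ of the seed of $T^N$.
\item[(O2)] Any two ideal triangulations are connected by flips, and every arc belongs to one. In particular, if $|M|\ge2$, any given puncture can be enclosed in a self-folded triangle by a sequence of flips.
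\end{enumerate}

For the seed of $T^N$ and $\tau\in T$, define vectors in $\Z^m$ by
\[
\bff_\tau=\begin{cases}\be_\tau+\be_r&\text{if $\tau$ is a loop with radius $r$},\\ \be_\tau&\text{otherwise},\end{cases}
\]
\[
\by_\tau=\begin{cases}\bb_\tau-\bb_\ell&\text{if $\tau$ is a radius with loop $\ell$},\\ \bb_\tau&\text{otherwise}.\end{cases}
\]
Put $\bff_\tau=0$ for a boundary segment $\tau$. A radius $r$ and its loop $\ell$ index equal non-zero rows of $B$, and equal columns, so $d(r)=d(\ell)$. Hence
\begin{equation}\label{eq:dual}
\Lambda(\by_\tau,\bff_\sigma)=d(\tau)\delta_{\tau\sigma},\qquad \Lambda(\by_\tau,\ba)=0\ \text{ if }\ba\equiv0 .
\end{equation}
In particular, the $\by_\tau$ are linearly independent.

\subsection{The universal cover}
Give $S\setminus M$ a complete hyperbolic metric of finite area, with geodesic boundary and with cone angle $\pi$ at the points of $U$. Its orbifold universal cover is a convex subset of the hyperbolic disk. Let $\Gamma$ be the deck group. The points of the circle at infinity lying over $M$ are called \emph{vertices}. An arc lifts to geodesics $pq$ joining two vertices. A lift of a pending arc is reversed by a half-turn in $\Gamma$, and covers the arc twice.

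An ideal triangulation $T$ lifts to a triangulation $\widetilde T$ whose dual graph is a tree. Each edge $ab$ is \emph{labelled} by the arc or boundary segment $\tau$ below it, and we write $\bff_{ab}=\bff_\tau$. The edges with a given label form a $\Gamma$-orbit. Two sides of a triangle have the same label exactly when this label is a radius. Flipping $T$ at $\alpha$ flips all the edges labelled $\alpha$.

The \emph{quadrilateral} of an interior edge $ac$ is the union $(a,b,c,d)$ of its two triangles. We always list its vertices clockwise. If $ac$ has label $\tau$, the definition of the signed adjacency matrix reads
\begin{equation}\label{eq:B}
\by_\tau\equiv\bff_{ab}+\bff_{cd}-\bff_{bc}-\bff_{da}.
\end{equation}
The opposite sign convention amounts to reversing the orientation of $S$. If $\tau$ is pending, opposite sides have equal labels; this produces the entries $\pm2$ for weight $1/2$. We also use the usual form of the exchange relation without coefficients \cite{FT,FeST}.
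\begin{enumerate}
\item[(O3)] Suppose the label $\alpha$ of $ac$ is flipped to $\alpha'$. When $v$ and the frozen variables are set to $1$, we have $x^{\bff_\alpha}(x')^{\bff_{\alpha'}}=x^{\bff_{ab}+\bff_{cd}}+x^{\bff_{bc}+\bff_{da}}$.
\end{enumerate}
This is the exchange relation, multiplied by $x_r$ if $\alpha$ or $\alpha'$ is a loop with radius $r$.

Let $q$ be a vertex over a puncture, and let $a_j$, $j\in\Z$, be its neighbours in $\widetilde T$ in clockwise order. The stabilizer of $q$ has a generator $g_q$, independent of $T$, such that $g_qa_j=a_{j+t}$. Here $t\ge1$ is the \emph{valency} of the puncture in $T$, and $t=1$ exactly when the puncture is enclosed in a self-folded triangle. The \emph{window} $W(q,a_j)$ is the set of the $t$ triangles at $q$ between $qa_j$ and $qa_{j+t}$.

\section{Index sets and valuation maps}\label{sec:index}

Fix an ideal triangulation $T$, the seed of $T^\varnothing$, and a tagged arc $\gamma$. As in \cite{H3}, assume that
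\begin{equation}\label{eq:star}
\text{no notched end of $\gamma$ is enclosed in a self-folded triangle of $T$.}
\end{equation}
Let $pq$ be a lift of the underlying arc of $\gamma$. Its ends inherit tags; if $\gamma$ is pending, both inherit the tag at the marked endpoint. Let $E_1,\dots,E_J$ be the edges of $\widetilde T$ crossed by $pq$, in order. So $J=0$ if $pq$ is an edge. The vertices passed when going clockwise from $p$ to $q$ are on the \emph{left}, and those passed when going on from $q$ to $p$ are on the \emph{right}.

\begin{definition}[{cf.\ \cite{S,MS}}]
A \emph{complete path} is a sequence of vertices $\xi=(\xi_0,\dots,\xi_{2J+1})$ such that $\xi_0=p$, $\xi_{2J+1}=q$, consecutive vertices are distinct, and $\xi_{2k-1}\xi_{2k}=E_k$ for $1\le k\le J$. The edge $E_k$ is \emph{raised} in $\xi$ if it is traversed from right to left.
\end{definition}

Every step $\xi_{i-1}\xi_i$ is an edge of $\widetilde T$. If $p$ is notched, let $s$ be its valency, and number the triangles at $p$ clockwise as $\Delta_i$, $i\in\Z$. Here $\Delta_1$ is the triangle crossed by $pq$ if $J\ge1$, and the triangle just after $pq$ if $J=0$. If $q$ is notched, define $t$ and $\Delta'_j$ in the same way. By \eqref{eq:star}, $s,t\ge2$. The window $W(p,\xi_1)$ is $\{\Delta_2,\dots,\Delta_{s+1}\}$ if $E_1$ is raised, and $\{\Delta_1,\dots,\Delta_s\}$ otherwise. The window $W(q,\xi_{2J})$ depends on $E_J$ in the same way.

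\begin{definition}\label{def:L}
The set $\cL=\cL(T,\gamma)$ consists of the triples $P=(\Delta,\xi,\Delta')$ with $\xi$ a complete path, $\Delta\in W(p,\xi_1)$ and $\Delta'\in W(q,\xi_{2J})$. The triangle at a plain end is omitted. There is one \emph{exceptional case}: if $J=0$ and both ends are notched, we replace $(\Delta_1,\xi,\Delta'_t)$ by $(\Delta_1,\xi,\Delta'_0)$, and $(\Delta_s,\xi,\Delta'_1)$ by $(\Delta_s,\xi,\Delta'_{t+1})$.
\end{definition}

The \emph{factors} of $P$ are, in order, $\Delta$, the steps of $\xi$, and $\Delta'$. The step $\xi_{i-1}\xi_i$ has \emph{weight} $(-1)^{i-1}\bff_{\xi_{i-1}\xi_i}$. The triangle $\Delta=(p,a,b)$ has weight $\bff_{ab}-\bff_{pa}-\bff_{pb}$, and likewise for $\Delta'$ at $q$. Let $\bff(P)$ be the sum of the weights of all the factors.

\begin{definition}
For $P,P'\in\cL$, a \emph{move} $P\to P'$ with label $\tau$ is one of the following changes.
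\begin{enumerate}
\item A \emph{twist}: $(\xi_{2k-2},\dots,\xi_{2k+1})$ changes from $(b,c,a,d)$ to $(b,a,c,d)$, where $E_k=ac$ has label $\tau$ and quadrilateral $(a,b,c,d)$. This raises $E_k$.
\item A \emph{turn}: $\Delta$ or $\Delta'$ is replaced by the next triangle clockwise, across an edge labelled $\tau$.
\end{enumerate}
Let $m^-$ and $m^+$ be the coefficients of $\bff_\tau$ in the total weight of the factors before and after the changed part, respectively. The \emph{gradient number} of the move is $\Omega(P,P')=d(\tau)(m^+-m^-)$.
\end{definition}

Let $\xi_-$ be the complete path with no raised edge. Put $P_-=(\Delta_1,\xi_-,\Delta'_0)$ in the exceptional case, and $P_-=(\Delta_1,\xi_-,\Delta'_1)$ otherwise.

\begin{lemma}\label{lem:conn}
Every $P\in\cL$ is reached from $P_-$ by a sequence of moves.
\end{lemma}

\begin{proof}
Each move raises an edge or increases the index of a triangle. So it suffices to show that an element $P$ which is not the target of a move equals $P_-$.

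Outside the exceptional case, the triangles of such a $P$ come first in their windows. Suppose that $\xi$ has a raised edge. Take the least $k$ such that $E_k$ is raised and $\xi_{2k+1}\ne\xi_{2k-1}$; the last raised edge has these properties. If $\xi_{2k-2}=\xi_{2k}$, then $E_{k-1}$ is raised, so $\xi_{2k-1}=\xi_{2k-3}$ by minimality, and $E_{k-1}=E_k$, which is absurd. Thus neither $\xi_{2k-2}$ nor $\xi_{2k+1}$ lies on $E_k$, and a twist at $E_k$ can be undone. The triangles stay in their windows because $s,t\ge2$. This is a contradiction, so $P=P_-$.

In the exceptional case write $(i,j)$ for $(\Delta_i,\xi,\Delta'_j)$. We can decrease $j$ unless $(i,j)$ is $(1,0)$, $(s,2)$, or $(i,1)$ with $1<i<s$. In the last two cases we can decrease $i$, unless $s=t=2$. If $s=t=2$, then $g_p$ identifies the two sides of the quadrilateral $\Delta_0\cup\Delta_1$ at $p$, and $g_q$ identifies those at $q$. So $\Sigma$ is a thrice-punctured sphere or a quotient of one, and these spheres were excluded.
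\end{proof}

\begin{proposition}\label{prop:val}
There are unique maps $\by:\cL\to\Z^m$ and $w:\cL\to\Z$ which vanish at $P_-$ and satisfy, for every move $P\to P'$ with label $\tau$,
\[
\by(P')-\by(P)=\by_\tau,\qquad w(P')-w(P)=\Omega(P,P').
\]
\end{proposition}

We call $w$ the \emph{valuation map}. Uniqueness follows from Lemma \ref{lem:conn}. Existence is obtained in Section \ref{sec:proof}, together with the expansion formula.

\section{The expansion formula and positivity}\label{sec:main}

Let $\bh(P)$ be obtained from $\by(P)$ by setting the first $n$ coordinates to zero, and let $\bh_0$ be the coordinatewise minimum of the $\bh(P)$ over $P\in\cL$. The \emph{quantum weight} of $P$ is
\[
X^T(P)=X^{\bff(P)+\bh(P)-\bh_0}.
\]

\begin{theorem}[Huang \cite{H3}]\label{thm:main}
Let $\mathcal A_v$ be a quantum cluster algebra from $\Sigma$. Let $T$ be an ideal triangulation and $\gamma$ a tagged arc satisfying \eqref{eq:star}. In the seed of $T^\varnothing$,
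\[
X_\gamma=\sum_{P\in\cL(T,\gamma)}v^{w(P)}X^T(P).
\]
\end{theorem}

\begin{remark}
This statement combines the three expansion theorems of \cite[Section 6]{H3}, which treat zero, one and two notches. To translate, project the triangles to $\Sigma$, and regard the odd steps of a complete path as a perfect matching of the snake graph \cite{MS}. Then $\cL$ becomes the corresponding lattice of \cite[Section 4]{H3}, and the moves become its covering relations. The numbers $\Omega$ and the map $w$ are those of \cite[Section 5]{H3}. The weight and the specialized height monomial are $x^{\bff(P)}$ and $x^{\bh(P)}$, and $x^{\bh_0}$ is the tropical sum of the latter. The translation is not used below.
\end{remark}

\begin{theorem}[Huang \cite{H3}]\label{thm:pos}
Let $\mathcal A_v$ be a quantum cluster algebra from an orbifold without orbifold points of weight $2$. In every seed, every quantum cluster variable is a linear combination of the $X^{\ba}$ with coefficients in $\mathbb N[v^{\pm1}]$.
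\end{theorem}

\begin{proof}
Consider $X_\gamma$ and the seed of $T^N$. Enclosed punctures may be added to $N$ or removed from it without changing the tagged triangulation. So we may assume that an enclosed endpoint of $\gamma$ lies in $N$ exactly when $\gamma$ is notched there. Changing the tags of all arcs at $N$ preserves flips and exchange matrices, so we may relabel the cluster variables accordingly. Then $N=\varnothing$ and \eqref{eq:star} holds, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{example}
Let $\Sigma$ be a triangle with one orbifold point. Its cover is a hexagon with vertices $1,\dots,6$ in clockwise order. Let $T$ consist of an arc $\sigma$ with lifts $13$ and $46$, and a pending arc $\rho$ with lift $14$. Take no frozen variables and $\Lambda(\be_\sigma,\be_\rho)=1$. Then $\by_\sigma=-\be_\rho$, $\by_\rho=2\be_\sigma$, $d(\sigma)=1$ and $d(\rho)=2$. The pending arc $\gamma$ with lift $25$ has five complete paths, and $\xi_-=(2,3,1,4,1,4,6,5)$. The twists of $\xi_-$ at $13$ and at $46$ have gradient numbers $-1$ and $1$. We obtain
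\[
X_\gamma=X^{\be_\rho-2\be_\sigma}+(v^{-1}+v)X^{-2\be_\sigma}+X^{-\be_\rho-2\be_\sigma}+X^{-\be_\rho},
\]
which is also the result of mutating at $\sigma$ and then at $\rho$.
\end{example}

\section{Isotropic vectors adapted to a seed}\label{sec:iso}

\subsection{Linear algebra}
On the right $\F$-vector space $\F^2$ put $\pair{(f,g)}{(f',g')}=\bar fg'-\bar gf'$. Then
\[
\pair{uf}{u'g}=\bar f\pair{u}{u'}g,\qquad \overline{\pair{u}{u'}}=-\pair{u'}{u}.
\]
A vector $u$ is \emph{isotropic} if $\pair uu=0$. Two isotropic vectors $u_a,u_b$ with $\pair{u_a}{u_b}\ne0$ form a basis, in which $u$ has the coordinates $\pair{u_b}{u_a}^{-1}\pair{u_b}{u}$ and $\pair{u_a}{u_b}^{-1}\pair{u_a}{u}$. So $\pair{u_a}{u}$ and $\pair{u_b}{u}$ may be prescribed freely, they determine $u$, and
\begin{equation}\label{eq:basis}
\pair{u'}{u}=\pair{u'}{u_a}\pair{u_b}{u_a}^{-1}\pair{u_b}{u}+\pair{u'}{u_b}\pair{u_a}{u_b}^{-1}\pair{u_a}{u}.
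\end{equation}
For $u'=u$, the second term is minus the bar of the first. Therefore
\begin{equation}\label{eq:isotropic}
u\text{ is isotropic}\iff \pair{u}{u_a}\pair{u_b}{u_a}^{-1}\pair{u_b}{u}\text{ is bar-invariant}.
\end{equation}

Cut the circle at infinity at a point which is not a vertex, and order the vertices clockwise. Put $\eps_{ab}=1$ if $a<b$, and $\eps_{ab}=-1$ if $a>b$. The product $\eps_{ab}\eps_{bc}\eps_{ac}$ is $1$ if $(a,b,c)$ is clockwise, and $-1$ otherwise. Given an isotropic vector $u_a$ for each vertex $a$, put
\[
\la_{ab}=\eps_{ab}\pair{u_a}{u_b},\qquad\la_{aa}=0,\qquad\text{so that }\ \la_{ba}=\overline{\la_{ab}}.
\]
Suppose that $\la_{ab}\neq0$ and that $ab$ separates two vertices $p$ and $q$. The triples $(p,a,q)$ and $(b,a,q)$ have the same orientation, so $\eps_{pq}=\eps_{pa}\eps_{ba}\eps_{bq}$. The same holds with $a$ and $b$ exchanged. Hence \eqref{eq:basis} becomes the Ptolemy relation of \cite{BR}:
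\begin{equation}\label{eq:ptolemy}
\la_{pq}=\la_{pa}\la_{ba}^{-1}\la_{bq}+\la_{pb}\la_{ab}^{-1}\la_{aq}.
\end{equation}
Here $u_p$ and $u_q$ may be replaced by any vectors. The relation also holds, trivially, if $p\in\{a,b\}$ and $u_p$ is not replaced.

For a triangle $\Delta=(q,a,b)$ whose sides have non-zero $\la$, the \emph{angle} at $q$ is
\[
A_q(\Delta)=\la_{aq}^{-1}\la_{ab}\la_{qb}^{-1}.
\]
Applying the bar exchanges $a$ and $b$ in this expression. By \eqref{eq:isotropic}, given that $u_a$ and $u_b$ are isotropic, the isotropy of $u_q$ is equivalent to the bar-invariance of $A_q(\Delta)$. In particular, the order of $a$ and $b$ does not matter.

\subsection{Adapted families}

\begin{definition}
A family $(u_a)$ of isotropic vectors, indexed by the vertices, is \emph{adapted to $(T,N)$} if the following hold in the seed of $T^N$.
\begin{enumerate}
\item[(A1)] For every edge $ab$ of $\widetilde T$, the element $\la_{ab}$ is a monomial, and $\deg\la_{ab}\equiv\bff_{ab}$.
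\item[(A2)] For every interior edge $ac$, with label $\tau$ and quadrilateral $(a,b,c,d)$,
\[
\deg\la_{ab}+\deg\la_{cd}-\deg\la_{bc}-\deg\la_{da}=\by_\tau .
\]
\end{enumerate}
\end{definition}

No equivariance under $\Gamma$ is required: edges with the same label may carry different frozen factors.

\begin{proposition}\label{prop:exist}
For every $(T,N)$ there is an adapted family.
\end{proposition}

\begin{proof}
Start with an edge $ac$ and the vectors $u_a=(1,0)$, $u_c=(0,\eps_{ac}X^{\bff_{ac}})$. Since the dual graph is a tree, we can add the triangles one at a time, each along a single old edge $ac$ and with a new vertex $b$. Choose monomials $\la_{ab},\la_{cb}$ satisfying (A1); they determine $u_b$. If the other triangle on $ac$ is already present, then (A2) holds for $ac$ modulo $\equiv$, by \eqref{eq:B}. We make it exact by multiplying $\la_{ab}$ by a frozen monomial. Finally, multiply $\la_{ab}$ by the power of $v$ which makes the monomial $\la_{ab}^{-1}\la_{ac}\la_{bc}^{-1}$ bar-invariant. Then $u_b$ is isotropic.
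\end{proof}

\begin{lemma}\label{lem:local}
Let $(u_a)$ be adapted, and let $ac$ have label $\tau$ and quadrilateral $(a,b,c,d)$. Each of the pairs
\[
(z,z')=\bigl(A_a(a,b,c),\ A_a(a,c,d)\bigr),\qquad
(z,z')=\bigl(\la_{bc}\la_{ac}^{-1}\la_{ad},\ \la_{ba}\la_{ca}^{-1}\la_{cd}\bigr)
\]
satisfies $\deg z'-\deg z=\by_\tau$ and $\nu(z')=\nu(z)$.
\end{lemma}

\begin{proof}
The claim on degrees is (A2). Angles are bar-invariant, so they have $\nu=0$. The second pair is obtained from the first by multiplying by $\la_{ba}$ on the left and by $\la_{ad}$ on the right. By \eqref{eq:nu} and \eqref{eq:dual}, its values of $\nu$ differ by $\Lambda(\by_\tau,\bff_{ad}-\bff_{ab})$. If $\tau$ is not a radius, neither $ab$ nor $ad$ is labelled $\tau$. If $\tau$ is a radius, they have the same label. In both cases the difference is zero.
\end{proof}

\section{Flips and changes of tags}\label{sec:flip}

Throughout this section, $(u_a)$ is a family adapted to $(T,N)$.

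\subsection{Flips}

\begin{proposition}\label{prop:flip}
Let $T'$ be the flip of $T$ at an arc $\alpha$ which is not a radius. Then the same family is adapted to $(T',N)$.
\end{proposition}

\begin{proof}
Let $\alpha'$ be the new arc. Since $\alpha$ is not a radius, $\be_\alpha$ occurs in $\bff_\tau$ only for $\tau=\alpha$.

(A1). For an old edge $ab$ of $\widetilde T'$, the monomial $\la_{ab}$ does not involve the mutated variable, so the condition persists. Let $bd$ be a new edge, replacing $ac$. By \eqref{eq:ptolemy}, $\la_{bd}$ is the sum of the second pair in Lemma \ref{lem:local}. Since $\by_\alpha=\bb_\alpha$, this gives
\[
\la_{bd}=v^k\bigl(X^{\ba-\be_\alpha+[\bb_\alpha]_+}+X^{\ba-\be_\alpha+[-\bb_\alpha]_+}\bigr)
\]
for some $k$ and $\ba$. No side of the quadrilateral is labelled $\alpha$, so the $\alpha$-coordinate of $\ba$ is zero. Hence $\Lambda(\bb_\alpha,\ba)=0$, and \eqref{eq:mut} gives $\la_{bd}=v^{k'}X^{\ba}X'_\alpha$ for some $k'$. This is a monomial of the new seed. Setting $v$ and the frozen variables to $1$ and comparing with (O3), we see that its degree is $\equiv\bff_{\alpha'}$.

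(A2). This concerns degrees only, so we put $v=1$. For an edge $E=ac$ with quadrilateral $(a,b,c,d)$ in $\widetilde T$, let $\chi(E)=\la_{ab}\la_{cd}/(\la_{bc}\la_{da})$. Define $\chi'$ in the same way for $\widetilde T'$. If $E$ has label $\tau$, then (A2) says that $\chi(E)=\hat y_\tau/\hat y_\ell$ when $\tau$ is a radius with loop $\ell$, and $\chi(E)=\hat y_\tau$ otherwise. We must prove the same for $\chi'$ and $\hat y'$.

Suppose $ac$ is flipped to $bd$. Then $\chi'(bd)=\hat y_\alpha^{-1}=\hat y'_{\alpha'}$, as required. The factor $\la_{bc}/\la_{ac}$ of $\chi(ab)$ becomes $\la_{bd}/\la_{da}$, so by \eqref{eq:ptolemy} it is multiplied by $1+\hat y_\alpha$. The factor $\la_{ac}/\la_{ab}$ of $\chi(bc)$ becomes $\la_{cd}/\la_{bd}$, so it is divided by $1+\hat y_\alpha^{-1}$. The sides $cd$ and $da$ behave like $ab$ and $bc$. Thus, for an interior edge $E$ with label $\tau\ne\alpha$,
\begin{equation}\label{eq:chi}
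\chi'(E)=\chi(E)\,(1+\hat y_\alpha)^{n_-}(1+\hat y_\alpha^{-1})^{-n_+},
\end{equation}
where $n_+$ and $n_-$ count the sides labelled $\alpha$ in the numerator and the denominator of $\chi(E)$. We compare this with \eqref{eq:yhat}.

\emph{Case 1: $\tau$ is a radius of neither $T$ nor $T'$.} By \eqref{eq:B}, $b_{\alpha\tau}=n_+-n_-$, so it suffices to show that $n_+n_-=0$. Otherwise two consecutive sides of the quadrilateral $(a,b,c,d)$ of $E=ac$ are labelled $\alpha$. They do not lie in one triangle, so we may assume that they are $ab$ and $ad$. Some $g\in\Gamma$ maps the first onto the second. If $ga=a$, then $a$ lies over a puncture of valency two, and $\tau$ is a radius of $T'$. If $ga=d$ and $gb=a$, then $gc=c$ because $g$ preserves orientation. So $ac$ and $dc$ have the same label, and $\tau$ is a radius of $T$. Both conclusions contradict our assumption.

\emph{Case 2: $\tau$ is a radius whose loop $\ell$ is neither $\alpha$ nor $\alpha'$.} The self-folded triangle belongs to both triangulations, and $n_+=n_-=0$. Also $\hat y_\tau/\hat y_\ell$ is unchanged, because $b_{\alpha\tau}=b_{\alpha\ell}$.

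\emph{Case 3: $\tau$ is a radius with loop $\alpha$ or $\alpha'$.} Then $b_{\alpha\tau}=0$, so $\hat y'_\tau=\hat y_\tau$. If the loop is $\alpha$, then $n_+=n_-=1$, and $\chi'(E)=\chi(E)\hat y_\alpha=\hat y'_\tau$. If the loop is $\alpha'$, then \eqref{eq:chi} for the inverse flip gives $\chi(E)=\chi'(E)\hat y'_{\alpha'}$, so $\chi'(E)=\hat y'_\tau/\hat y'_{\alpha'}$.
\end{proof}

\subsection{The second vector at a puncture}
For a vertex $q$ over a puncture and a neighbour $a$ of $q$, put
\[
S(q,a)=\sum_{\Delta\in W(q,a)}A_q(\Delta).
\]
This element is bar-invariant and non-zero.

\begin{lemma}\label{lem:notch}
There is a frozen monomial $\kappa_q$ such that $A_q(g_q\Delta)=A_q(\Delta)\kappa_q$ for every triangle $\Delta$ at $q$. There is a unique vector $u_q^{\bowtie}$ such that
\begin{equation}\label{eq:notch}
\pair{u_q}{u_q^{\bowtie}}=\kappa_q-1,\qquad
\pair{u_a}{u_q^{\bowtie}}=\pair{u_a}{u_q}\,S(q,a)
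\end{equation}
for every neighbour $a$ of $q$. It is isotropic. For any one neighbour $a$, it is determined by the vectors at $q$, $a$, $g_qa$ and $g_q^2a$, without reference to $(T,N)$.
\end{lemma}

\begin{proof}
Let $a_j$ be the neighbours of $q$, with $a_0=a$, and let $t$ be the valency. Put $A_j=A_q(q,a_{j-1},a_j)$ and $S_j=S(q,a_j)=A_{j+1}+\dots+A_{j+t}$.

By Lemma \ref{lem:local}, $\deg A_{j+1}-\deg A_j=\by_{\tau_j}$, where $\tau_j$ is the label of $qa_j$. These labels have period $t$, so $\mathbf c=\deg A_{j+t}-\deg A_j$ does not depend on $j$. By (A1), $\mathbf c\equiv0$. Since angles have $\nu=0$, we have $A_j^{-1}A_{j+t}=v^{\Lambda(\mathbf c,\deg A_j)}X^{\mathbf c}$. This does not depend on $j$, because $\Lambda(\mathbf c,\by_{\tau_j})=0$. Call it $\kappa_q$.

Consider the right-linear forms $\varphi_j(u)=\pair{u_{a_j}}{u_q}^{-1}\pair{u_{a_j}}{u}$. We claim that
\begin{equation}\label{eq:phi}
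\varphi_j(u)-\varphi_{j-1}(u)=A_j\pair{u_q}{u}.
\end{equation}
Write $b=a_{j-1}$ and $c=a_j$. Both sides vanish at $u_q$. At $u_b$ they equal $\eps_{cq}\eps_{cb}\la_{cq}^{-1}\la_{cb}$ and $\eps_{qb}\la_{cq}^{-1}\la_{cb}$, and the signs agree because $(q,b,c)$ is clockwise. This proves the claim.

Define $u_q^{\bowtie}$ by $\pair{u_q}{u_q^{\bowtie}}=\kappa_q-1$ and $\varphi_0(u_q^{\bowtie})=S_0$. Since $S_j-S_{j-1}=A_j(\kappa_q-1)$, equation \eqref{eq:phi} gives $\varphi_j(u_q^{\bowtie})=S_j$ for all $j$. This is \eqref{eq:notch}. Next,
\[
\pair{u_q^{\bowtie}}{u_a}\pair{u_q}{u_a}^{-1}\pair{u_q}{u_q^{\bowtie}}=\overline{S_0}\,(\kappa_q-1)=S_t-S_0
\]
is bar-invariant, so $u_q^{\bowtie}$ is isotropic by \eqref{eq:isotropic}.

Finally, summing \eqref{eq:phi} gives $\varphi_{j+t}-\varphi_j=S_j\pair{u_q}{\cdot\,}$. So the vectors at $q,a_0,a_t,a_{2t}$ determine $S_0$ and $S_t$, hence $\kappa_q=S_0^{-1}S_t$, hence $u_q^{\bowtie}$.
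\end{proof}

\subsection{Changes of tags}

\begin{proposition}\label{prop:tag}
Let $o\notin N$ be a puncture enclosed in a self-folded triangle of $T$. Replacing $u_q$ by $u_q^{\bowtie}$ for every vertex $q$ over $o$ gives a family adapted to $(T,N\cup\{o\})$.
\end{proposition}

\begin{proof}
Let $r$ be the radius and $\ell$ the loop. The seed is unchanged, except that the indices $r$ and $\ell$ are exchanged. In the old coordinates, $\bff_r$, $\by_r$ and $\by_\ell$ are replaced by $\bff_\ell-\bff_r$, $-\by_r$ and $\by_\ell+\by_r$. The other $\bff_\tau$ and $\by_\tau$ stay the same.

Let $q$ lie over $o$, and use the notation of the previous proof, with $t=1$. The edges $qa_j$ have label $r$, and the edges $a_{j-1}a_j$ have label $\ell$. These are the only edges whose quadrilaterals contain $q$, and those quadrilaterals have no other vertex over $o$. By \eqref{eq:notch}, $\la_{a_jq}$ is replaced by $\la_{a_jq}A_{j+1}$. Since $\deg A_{j+1}\equiv\bff_\ell-2\bff_r$, condition (A1) holds. The left side of (A2) changes by $\deg A_j-\deg A_{j+2}=-2\by_r$ for $qa_j$, and by $\deg A_{j+1}-\deg A_j=\by_r$ for $a_{j-1}a_j$. So (A2) holds too.
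\end{proof}

\begin{lemma}\label{lem:stable}
A flip changes none of the vectors $u_q^{\bowtie}$. The replacement in Proposition \ref{prop:tag} does not change $u_q^{\bowtie}$ when $q$ lies over a puncture other than $o$.
\end{lemma}

\begin{proof}
We use the last assertion of Lemma \ref{lem:notch}. Two consecutive edges at $q$ are not both flipped, so some neighbour of $q$ remains a neighbour after the flip. No edge joins two vertices over the enclosed puncture $o$, so some neighbour of $q$ does not lie over $o$.
\end{proof}

\section{Proof of the expansion formula}\label{sec:proof}

We prove Proposition \ref{prop:val} and Theorem \ref{thm:main} together, with the notation of Section \ref{sec:index}. By Proposition \ref{prop:exist}, choose a family $(u_a)$ adapted to $(T,\varnothing)$. Put $u_p^*=u_p^{\bowtie}$ if $p$ is notched and $u_p^*=u_p$ otherwise, and likewise for $q$. Let
\[
Z=\eps_{pq}\pair{u_p^*}{u_q^*}.
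\]

\subsection{The pairing is the cluster variable}\label{sub:1}
Let $N$ be the set of punctures at which $\gamma$ is notched. If $N\neq\varnothing$, then $|M|\ge2$ by (O1). For each puncture of $N$ in turn, use (O2) to flip until it is enclosed, and apply Proposition \ref{prop:tag}. Then flip to an ideal triangulation $T'$ containing the underlying arc of $\gamma$. By Propositions \ref{prop:flip} and \ref{prop:tag}, the resulting family is adapted to $(T',N)$. By Lemma \ref{lem:stable}, its vectors at $p$ and $q$ are $u_p^*$ and $u_q^*$.

A tagged arc does not cut out a once-punctured monogon. So the underlying arc of $\gamma$ is not the loop of a self-folded triangle, and it indexes $\gamma$ in $T'^N$. Condition (A1) for the edge $pq$ now says that
\begin{equation}\label{eq:XZ}
X_\gamma=CZ\quad\text{for some frozen monomial }C.
\end{equation}

\subsection{Expanding the pairing}\label{sub:2}
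We return to $(T,\varnothing)$ and the original family. For $P=(\Delta,\xi,\Delta')\in\cL$, define the monomial
\[
z(P)=A_p(\Delta)\cdot\la_{\xi_0\xi_1}\,\la_{\xi_2\xi_1}^{-1}\,\la_{\xi_2\xi_3}\,\la_{\xi_4\xi_3}^{-1}\cdots\la_{\xi_{2J}\xi_{2J+1}}\cdot A_q(\Delta'),
\]
omitting the angle at a plain end. We claim that
\begin{equation}\label{eq:sum}
Z=\sum_{P\in\cL}z(P).
\end{equation}

Suppose that $J\ge1$. Expand $Z$ by \eqref{eq:ptolemy} along $E_1$, then expand the last factor of each term along $E_2$, and so on. This is allowed because each endpoint of $E_{k-1}$ either lies on $E_k$ or is separated from $q$ by it. Terms containing a factor $\la_{aa}$ vanish, and the other terms are indexed by the complete paths. If $q$ is notched, the last factor is $\la_{\xi_{2J}q}S(q,\xi_{2J})$, by \eqref{eq:notch}. If $p$ is notched, the first factor is $S(p,\xi_1)\la_{p\xi_1}$, by \eqref{eq:notch} and the bar. This proves \eqref{eq:sum}. If $J=0$ and at most one end is notched, \eqref{eq:sum} is immediate from \eqref{eq:notch}.

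In the exceptional case, apply \eqref{eq:basis} in the basis $u_p,u_q$. By \eqref{eq:notch},
\[
Z=S(p,q)\,\la_{pq}\,S(q,p)+(\overline{\kappa_p}-1)\,\la_{qp}^{-1}\,(\kappa_q-1).
\]
(For a commutative identity of this kind, see \cite[Section 12]{MSW}.) Put $z_{i,j}=A_p(\Delta_i)\la_{pq}A_q(\Delta'_j)$. The first term is the sum of the $z_{i,j}$ with $1\le i\le s$ and $1\le j\le t$. The triangles $\Delta_1$ and $\Delta'_0$ coincide. If $a$ is their third vertex, then
\[
z_{1,0}=(\la_{ap}^{-1}\la_{aq}\la_{pq}^{-1})\,\la_{pq}\,(\la_{aq}^{-1}\la_{ap}\la_{qp}^{-1})=\la_{qp}^{-1}.
\]
In the same way $z_{0,1}=\la_{qp}^{-1}$. By Lemma \ref{lem:notch} and the bar, $z_{i,j+t}=z_{i,j}\kappa_q$ and $z_{i+s,j}=\overline{\kappa_p}\,z_{i,j}$. So the second term equals $z_{s,t+1}-z_{s,1}-z_{1,t}+z_{1,0}$. It makes exactly the two replacements in Definition \ref{def:L}, and \eqref{eq:sum} follows.

By \eqref{eq:XZ} and \eqref{eq:sum}, $X_\gamma$ is the sum of the monomials $Cz(P)$. This already gives positivity. It remains to identify these monomials.

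\subsection{The exponents}
By (A1), the degree of each factor of $z(P)$ is $\equiv$ the weight of the corresponding factor of $P$. In particular, $\deg(Cz(P))\equiv\bff(P)$.

Let $P\to P'$ be a move with label $\tau$. Then $Cz(P)=LzR$ and $Cz(P')=Lz'R$, where $(z,z')$ is the first pair of Lemma \ref{lem:local} for a turn, and the second pair for a twist. Here $L$ is the product of $C$ and the earlier factors, and $R$ is the product of the later factors. So the degree increases by $\by_\tau$. By \eqref{eq:nu} and \eqref{eq:dual}, $\nu$ increases by
\[
\Lambda(\by_\tau,\deg R-\deg L)=d(\tau)(m^+-m^-)=\Omega(P,P').
\]
Hence the maps
\[
\by(P)=\deg(Cz(P))-\deg(Cz(P_-)),\qquad w(P)=\nu(Cz(P))-\nu(Cz(P_-))
\]
have the properties in Proposition \ref{prop:val}, which is now proved. Moreover, there are $k\in\Z$ and $\bh_1\equiv0$ such that
\[
X_\gamma=v^k\sum_{P\in\cL}v^{w(P)}X^{\bff(P)+\bh(P)-\bh_1}.
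\]

By Lemma \ref{lem:conn} and the linear independence of the $\by_\tau$, no other term has the same degree as the term of $P_-$. Since $X_\gamma$ is bar-invariant, $k=0$.

Finally, put $v=1$ and let $x_i$ be a frozen variable. On subtraction-free rational functions, the order of vanishing along $x_i=0$ takes products to sums and sums to minima. In each exchange relation, at most one of the two monomials contains $x_i$. By induction on mutations, every non-frozen cluster variable therefore has order $0$. For $x_\gamma$, this says that the minimum over $P$ of the $i$-th coordinate of $\bh(P)-\bh_1$ is $0$. Thus $\bh_1=\bh_0$, and Theorem \ref{thm:main} is proved. \qed

\end{document}
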